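\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\def\SL{\mathrm{SL}}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Generic Singular Spectrum Without Kotani Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Avila and Damanik that, over a
non-periodic ergodic homeomorphism, a generic continuous sampling function
produces Schr\"odinger operators with no absolutely continuous spectrum. The
function is perturbed at finitely many points of one orbit so as to create a
barrier, and the perturbation is found by means of the parallelogram law. The
argument also treats all non-zero coupling constants at once.
\end{abstract}

\maketitle

\section{Introduction}

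Fix a homeomorphism $T$ of a compact metric space $\Omega$ and a non-atomic,
$T$-invariant, ergodic Borel probability measure $\mu$. A bounded potential
$V:\Z\to\R$ defines the operator
$$
(H_Vu)(n)=u(n+1)+u(n-1)+V(n)u(n)
$$
on $\ell^2(\Z)$. We are interested in the potentials
$V_{f,\omega}(n)=f(T^n\omega)$, where $\omega\in\Omega$ and $f$ belongs to the
space $C(\Omega)$ of real continuous functions with the uniform norm. The
absolutely continuous spectrum of $H_{V_{f,\omega}}$ is almost surely
independent of $\omega$ \cite{ks}, and we write $\Sigma_{\rm ac}(f)$ for its
almost sure value.

This set can be non-empty, as it is for small analytic $f$ over a Diophantine
rotation \cite{bj}. Avila and Damanik \cite{ad} showed that such behavior is
exceptional in $C(\Omega)$. Our purpose is to give a simpler proof of their
result:

\begin{theorem}\label{main}
The set of $f\in C(\Omega)$ with $\Sigma_{\rm ac}(f)=\emptyset$ contains a
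dense $G_\delta$ set.
\end{theorem}

\begin{rem}
The proof in \cite{ad} uses Kotani theory \cite{k,s} to pass to the measure of
the zero set of the Lyapunov exponent. It shows by a conformal mapping
argument that this measure is upper semi-continuous in $f$ for the $L^1$ norm.
It then approximates $f$ by finitely valued functions, applies Kotani's
theorem \cite{k1} to them, and returns to continuous functions by smoothing.
The later accounts and extensions known to us, such as \cite{d,dl,fdg}, keep
this scheme. None of these steps is needed below. Beyond the spectral theorem,
the only input from spectral theory is the invariance of the absolutely
continuous part under finite rank perturbations.
\end{rem}

\begin{rem}
Our proof rests on two lemmas. Lemma~\ref{L1} says that barriers, meaning
finite pieces of potential whose transfer matrix is large at most energies,
exclude absolutely continuous spectrum. The idea is due to Simon and Spencer
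\cite{ss}; the lemma and its proof are those of Last and Simon
\cite[Theorems~1.2 and 3.4D]{ls}, and we include the proof for completeness.

Lemma~\ref{L2} says that a small perturbation turns a long enough piece of any
potential into a barrier. Much stronger growth estimates follow from the
non-stationary Furstenberg theorems of Goldsheid \cite{g} and
Gorodetski--Kleptsyn \cite{gk}; see also \cite{ad2}, where perturbations of
this kind are used to study generic potentials in $\ell^\infty(\Z)$. Letting
the matrices act on $L^2(\R^2)$ is a device from \cite{f,v,g}, and the lemma is
a relative of the classical fact that convolution powers on a non-compact
group escape to infinity \cite{de,m}. Our contribution is to observe that no
rate of growth is required, so that a few lines replace these theories, and
that a barrier on a single orbit segment is enough for Theorem~\ref{main}.
\end{rem}

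It is also shown in \cite{ad} that, for generic $f$, the set
$\Sigma_{\rm ac}(\lambda f)$ is empty for almost every $\lambda>0$. Adding a
compactness argument to our proof removes the exceptional couplings.

\begin{theorem}\label{main2}
The set of $f\in C(\Omega)$ with $\Sigma_{\rm ac}(\lambda f)=\emptyset$ for
every real $\lambda\neq0$ contains a dense $G_\delta$ set.
\end{theorem}

\section{A Barrier Criterion}

For $E,t\in\R$ and a word $v=(v_1,\dots,v_n)\in\R^n$, put
$$
S_E(t)=\begin{pmatrix}E-t&-1\\1&0\end{pmatrix},\qquad
S_E(v)=S_E(v_n)\cdots S_E(v_1).
$$
Every $A\in\SL(2,\R)$ has operator norm $\|A\|=\|A^{-1}\|\ge1$. We regard $v$
as a good barrier when
$$
\tau(v)=\int_\R\|S_E(v)\|^{-2}\,\frac{dE}{1+E^2}
$$
is small. By dominated convergence, $\tau$ is continuous on each $\R^n$. It is
also unchanged when $v$ is read backwards, because conjugation by
$\operatorname{diag}(1,-1)$ takes each $S_E(t)$ to its transpose. For a finite
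interval $I\subset\Z$, we write $V|_I$ for the word formed by the values of
$V$ on $I$.

We will use the finite rank case of the Kato--Rosenblum theorem
\cite[Theorem~XI.8]{rs}: \emph{two bounded self-adjoint operators that differ
by an operator of finite rank have unitarily equivalent absolutely continuous
parts.}

\begin{lemma}\label{L1}
Let $V:\Z\to\R$ be bounded. Suppose that for every $\delta>0$ there are finite
intervals $I_+\subset[1,\infty)$ and $I_-\subset(-\infty,0]$ with
$\tau(V|_{I_\pm})<\delta$. Then $\sigma_{\rm ac}(H_V)=\emptyset$.
\end{lemma}

\begin{proof}
Up to finite rank, $H_V$ is the direct sum of its restrictions to the two
half-lines, and the hypothesis is symmetric under $n\mapsto1-n$. So it
suffices to treat the right half-line.

For $k=1,2$, let $H_k$ be the restriction of $H_V$ to $\ell^2([k,\infty))$,
let $\nu_k$ be its spectral measure for the basis vector $e_k$, and let $w_k$
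be the density of the absolutely continuous part of $\nu_k$. Define
polynomials in $E$ by
$$
p_{k,k-1}=0,\qquad p_{k,k}=1,\qquad
p_{k,n+1}=(E-V(n))\,p_{k,n}-p_{k,n-1}\quad(n\ge k).
$$
By induction, $p_{k,n}(H_k)e_k=e_n$ for $n\ge k$. Hence $e_k$ is cyclic for
$H_k$, and $\int p_{k,n}^2\,d\nu_k\le1$ for $n\ge k-1$. Since $H_1$ and
$0\oplus H_2$ differ by finite rank, $w_1$ and $w_2$ vanish on the same set,
up to a Lebesgue null set. It is therefore enough to prove that
$w=\min\{w_1,w_2\}$ vanishes almost everywhere.

The recursion gives, for $n\ge1$,
$$
S_E(V|_{[1,n]})=
\begin{pmatrix}p_{1,n+1}&-p_{2,n+1}\\p_{1,n}&-p_{2,n}\end{pmatrix},
\qquad\text{so}\qquad
\int\|S_E(V|_{[1,n]})\|^2\,w(E)\,dE\le4.
$$
This bound also holds for $n=0$, where the matrix is the identity. As
$S_E(V|_{[a+1,b]})=S_E(V|_{[1,b]})\,S_E(V|_{[1,a]})^{-1}$, the Cauchy--Schwarz
inequality yields
\begin{equation}\label{LS}
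\int\|S_E(V|_I)\|\,w(E)\,dE\le4
\quad\text{for every finite interval }I\subset[1,\infty).
\end{equation}
Choose such intervals $I_j$ with $\tau(V|_{I_j})\to0$. Along a subsequence,
$\|S_E(V|_{I_j})\|\to\infty$ for almost every $E$. By \eqref{LS} and Fatou's
lemma, $w=0$ almost everywhere.
\end{proof}

\section{Perturbation Along Finite Orbit Segments}

\begin{lemma}\label{L2}
For every sequence $V:\Z\to\R$, every real $\varepsilon\ne0$, and every
$\delta>0$, there are $n\ge1$ and $\xi\in\{0,\varepsilon\}^n$ such that
$\tau(V|_{[1,n]}+\xi)<\delta$.
\end{lemma}

\begin{proof}
The formula $U_A\phi=\phi\circ A^{-1}$ defines a unitary representation of
$\SL(2,\R)$ on $L^2(\R^2)$. Let $\chi$ be the indicator function of the unit
disk $D$. Since $AD\cap D$ contains the disk $\|A\|^{-1}D$, we have
\begin{equation}\label{disk}
\langle U_A\chi,\chi\rangle\ge\pi\|A\|^{-2}.
\end{equation}

Fix $E\in\R$. Put $\phi_0=\chi$ and, for $n\ge1$,
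$$
\phi_n=2^{-n}\sum_{\xi\in\{0,\varepsilon\}^n}U_{S_E(V|_{[1,n]}+\xi)}\,\chi,
\qquad \psi_n=U_{S_E(V(n))}\,\phi_{n-1}.
$$
We have $S_E(t+\varepsilon)=PS_E(t)$, where $P$ is the shear
$(x,y)\mapsto(x-\varepsilon y,y)$. Therefore
$\phi_n=\frac12(\psi_n+U_P\psi_n)$, and the parallelogram law gives
$$
\tfrac14\|\psi_n-U_P\psi_n\|^2=\|\psi_n\|^2-\|\phi_n\|^2
=\|\phi_{n-1}\|^2-\|\phi_n\|^2 .
$$
Thus $\|\phi_n\|$ is non-increasing, the right-hand side tends to zero, and
$$
\|\phi_n-U_P\phi_n\|=\|\tfrac12(1+U_P)(\psi_n-U_P\psi_n)\|\to0.
$$
Any weak limit point $\phi$ of the bounded sequence $(\phi_n)$ is consequently
fixed by $U_P$. For almost every $y$, the function $\phi(\cdot,y)$ is then both
periodic and square-integrable on $\R$, so $\phi=0$. Hence $\phi_n\to0$
weakly, and by \eqref{disk},
$$
2^{-n}\sum_{\xi\in\{0,\varepsilon\}^n}\|S_E(V|_{[1,n]}+\xi)\|^{-2}
\le\pi^{-1}\langle\phi_n,\chi\rangle\to0 .
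$$
This holds for every $E$, and the left-hand side is at most $1$. Integrating
against $dE/(1+E^2)$, we find by dominated convergence that the average of
$\tau(V|_{[1,n]}+\xi)$ over $\xi$ tends to zero. For large $n$, some $\xi$ is
therefore as required.
\end{proof}

Call $\omega\in\supp\mu$ \emph{typical} if every open set that meets
$\supp\mu$ contains $T^m\omega$ for infinitely many $m>0$ and for infinitely
many $m<0$. Almost every point is typical, by the ergodic theorem for $T$ and
$T^{-1}$ applied to a countable base of the topology. Since $\mu$ has no
atoms, $\supp\mu$ is infinite, and so typical points are not periodic. We
abbreviate
$$
f_n(\omega)=(f(T\omega),\dots,f(T^n\omega)).
$$

\begin{proof}[Proof of Theorem~\ref{main}]
For $\delta>0$, let
$$
B_\delta=\{f\in C(\Omega):\tau(f_n(\omega))<\delta
\text{ for some $n\ge1$ and some $\omega\in\supp\mu$}\}.
$$
This set is open because $\tau$ is continuous. To see that it is dense, take
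$f\in C(\Omega)$, $\varepsilon>0$, and a typical point $\omega$.
Lemma~\ref{L2} provides $\xi\in\{0,\varepsilon\}^n$ with
$\tau(f_n(\omega)+\xi)<\delta$. The points $T\omega,\dots,T^n\omega$ are
distinct, so there is a continuous $g:\Omega\to[0,\varepsilon]$ with
$g_n(\omega)=\xi$. Then $f+g\in B_\delta$. By Baire's theorem,
$B=\bigcap_{k\ge1}B_{1/k}$ is a dense $G_\delta$ set.

Let $f\in B$ and let $\omega$ be any typical point. Given $\delta>0$, there is
an $n$ for which the open set $\{\omega':\tau(f_n(\omega'))<\delta\}$ meets
$\supp\mu$. This set contains $T^m\omega$ for some $m\ge0$ and for some
$m\le-n$. Since $f_n(T^m\omega)=V_{f,\omega}|_{[m+1,m+n]}$, Lemma~\ref{L1}
shows that $\sigma_{\rm ac}(H_{V_{f,\omega}})=\emptyset$. Hence
$\Sigma_{\rm ac}(f)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $k\ge1$, let $\Lambda_k=\{\lambda\in\R:1/k\le|\lambda|\le k\}$ and
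$$
C_k=\{f\in C(\Omega):\lambda f\in B_{1/k}\text{ for all }\lambda\in\Lambda_k\}.
$$
If $f\in\bigcap_kC_k$ and $\lambda\ne0$, then $\lambda f\in B_{1/k}$ for all
large $k$, so $\lambda f\in B$ and $\Sigma_{\rm ac}(\lambda f)=\emptyset$. Each
$C_k$ is open, since $B_{1/k}$ is open and $\Lambda_k$ is compact. It remains
to prove that $C_k$ is dense.

Fix $f\in C(\Omega)$, $\varepsilon>0$, and $\omega_0\in\supp\mu$. For each
$\lambda\in\Lambda_k$, Lemma~\ref{L2}, applied to $\lambda V_{f,\omega_0}$ and
$\lambda\varepsilon$, gives $n$ and $\xi\in\{0,\varepsilon\}^n$ with
$\tau(\lambda(f_n(\omega_0)+\xi))<1/k$. This inequality persists on a
neighborhood of $(\lambda,\omega_0)$. By compactness, there are words
$\xi^i\in\{0,\varepsilon\}^{n_i}$, $1\le i\le r$, and an open set
$O\ni\omega_0$ such that every $\lambda\in\Lambda_k$ admits an $i$ with
$$
\tau(\lambda(f_{n_i}(\omega)+\xi^i))<1/k\quad\text{for all }\omega\in O.
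$$
Since $\mu(O)>0$ and each orbit has measure zero, $O$ contains typical points
$\omega_1,\dots,\omega_r$ on distinct orbits. The points $T^j\omega_i$ are then
all distinct, so there is a continuous $g:\Omega\to[0,\varepsilon]$ with
$g_{n_i}(\omega_i)=\xi^i$ for every $i$. We conclude that $f+g\in C_k$.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
The proofs identify a set of full measure on which the conclusions hold,
namely the set of typical points, and it depends on neither $f$ nor $\lambda$.
If $T$ is minimal, every point is typical. In that case, for generic $f$, the
operator with potential $\lambda f(T^n\omega)$ has purely singular spectrum
for all $\omega\in\Omega$ and all $\lambda\ne0$.
\end{rem}

\begin{rem}
Lyapunov exponents play no role above, but information about them can be
recovered afterwards. By Kotani's theorem \cite{k,s}, $\Sigma_{\rm ac}(f)$ is
empty only if the Lyapunov exponent is positive at Lebesgue almost every
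energy. For $f$ as in Theorem~\ref{main2}, this positivity thus holds at every
non-zero coupling. Our argument does not reprove the $L^1$ semi-continuity
lemma of \cite{ad}, which is of independent interest.
\end{rem}

\end{document}
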